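\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\Z{\mathbb{Z}}
\def\V{\mathscr{V}}
\def\I{\mathscr{I}}
\def\ld{\backslash}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Subsquare-free Latin squares and the structure of\\ Falconer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Falconer variety} is a non-trivial variety of loops that is closed under
isotopy and contains no non-trivial group. Falconer asked in 1970 whether one
exists, and Allsop and Wanless found one for each prime $p>3$ congruent to $1$
or $3$ modulo $8$. We determine exactly which finite loops lie in Falconer
varieties. We show that the minimal Falconer varieties with a non-trivial finite
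member correspond bijectively to the isotopy classes of non-cyclic Latin squares
without proper subsquares. Hence an integer $n$ is the order of the smallest
non-trivial member of some Falconer variety if and only if $n\geq7$. We also
construct continuum many Falconer varieties, and Falconer varieties in which
every non-trivial loop is infinite.
\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{Latin square} is an array in which every row and every column contains
each symbol once. We regard it as a set of \emph{triples} (row, column, symbol).
Two squares are \emph{isotopic} if one becomes the other when its rows, columns
and symbols are independently renamed. A \emph{loop} is a set with a
multiplication that has an identity element $e$ and whose table is a Latin
square. We identify a loop with its table. Every Latin square is isotopic to a
loop, and we call it \emph{cyclic} if it is isotopic to a cyclic group.

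A \emph{subsquare} is a subarray that is itself a Latin square; the whole square
is allowed. A finite square is $N_\infty$ if its only subsquares are itself and
its single cells. We call a square \emph{graded} if, for some prime $p$, there
are maps $f,g,h$ from its rows, columns and symbols to $\Z_p$, not all constant,
such that
\[
f(r)+g(c)=h(s)\quad\text{for every triple }(r,c,s).
\]

A \emph{variety} is the class of all loops satisfying a given set of identities
in multiplication, the two divisions and $e$. It is \emph{non-trivial} if it has
a member with more than one element, and \emph{anti-associative} if it contains
no non-trivial group. It is \emph{isotopically $L$-closed}, or \emph{$L$-closed}
for short, if any loop isotopic to a member is a member. Falconer~\cite{Fal}
asked whether a variety can have all three properties. Allsop and
Wanless~\cite{AW1} named such varieties \emph{Falconer varieties}. For each prime
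$p>3$ with $p\equiv1,3\bmod8$, they constructed one whose smallest non-trivial
member has order $p$.

Our first main result identifies all the finite loops that can occur. For a
Latin square $Q$, let $\I(Q)$ be the variety generated by the loops isotopic
to~$Q$.

\begin{thm}\label{t:crit}
A non-trivial finite loop $Q$ belongs to a Falconer variety if and only if no
subsquare of $Q$ is graded. In that case $\I(Q)$ is the smallest Falconer variety
containing $Q$, and it can be defined by a single loop identity.
\end{thm}

A non-trivial $L$-closed variety is \emph{minimal} if it has no proper
non-trivial $L$-closed subvariety.

\begin{thm}\label{t:atoms}
The map $Q\mapsto\I(Q)$ induces a bijection from the isotopy classes of
$N_\infty$ squares of order at least $2$ to the minimal $L$-closed varieties that
have a non-trivial finite member. For such a square $Q$, the finite members of
$\I(Q)$ are the loops isotopic to direct powers of $Q$, and $\I(Q)$ is a Falconer
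variety if and only if $Q$ is not cyclic.
\end{thm}

\begin{cor}\label{c:spec}
Let $n$ be a positive integer. There is a Falconer variety whose smallest
non-trivial member has order $n$ if and only if $n\geq7$.
\end{cor}

The varieties above, like those of~\cite{AW1}, form a countable family. They are
far from being the only examples.

\begin{thm}\label{t:cont}
There are exactly $2^{\aleph_0}$ Falconer varieties.
\end{thm}

\medskip

Our second main result shows that Falconer varieties need not arise from finite
Latin squares at all.

\begin{thm}\label{t:antifin}
For each prime $p\geq17$ there is a Falconer variety $\mathscr{U}_p$ in which
every non-trivial loop is infinite. These varieties have pairwise trivial
intersections.
\end{thm}

In \S\ref{s:bm} we discuss earlier work and collect the facts that we need.
Theorems~\ref{t:crit}, \ref{t:atoms} and~\ref{t:cont} and Corollary~\ref{c:spec}
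are proved in \S\ref{s:fin}. In \S\ref{s:inf} we build infinite Latin squares
with prescribed cycle lengths and deduce Theorem~\ref{t:antifin}. Some remaining
problems are described in \S\ref{s:c}.

\section{Motivation and background}\label{s:bm}

Two rows of a Latin square determine a permutation of the symbols, which sends
each entry of the first row to the entry of the second row in the same column.
Its cycles are \emph{row cycles}. \emph{Column cycles} and \emph{symbol cycles}
are the row cycles of the \emph{conjugates} of the square, which are obtained by
permuting the three coordinates of the triples. A square of order $n$ is
\emph{row-Hamiltonian} if all its row cycles have length $n$. Such a square is
$N_\infty$, since two rows of a subsquare of order $k$ contain a row cycle of
length at most $k$.

The construction in~\cite{AW1} uses squares of prime order $p$ that are
row-Hamiltonian but have no column cycle of length $p$. These squares satisfy two
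identities that would force the exponent of a group to divide two coprime
integers. Proving the row-Hamiltonian property takes up most of that paper.
Theorem~\ref{t:atoms} shows that the absence of subsquares is all that is needed.
This lets us use the solution to Hilton's conjecture, which Allsop and Wanless
completed in a later paper.

\begin{thm}[{\cite[Theorem 1.1]{AW2}}]\label{t:hilton}
An $N_\infty$ Latin square of order $n$ exists if and only if $n\notin\{4,6\}$.
\end{thm}

Anti-associative varieties, and varieties with no non-trivial finite member, were
studied by Evans~\cite{Evans} without the requirement of closure under isotopy.
Kinyon and Wanless~\cite{KW} studied an $L$-closed variety by means of the
subsquares of its members, and we use the same translation below.

We refer to~\cite{Bruck} for loops and~\cite{BS} for universal algebra. The
congruences of a loop correspond to its normal subloops. For elements $a,b$ of a
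loop $Q$, the \emph{principal isotope} $Q_{a,b}$ is the loop on the same set with
\[
x\circ y=(x/b)(a\ld y).
\]
Its identity element is $ab$. Every loop isotopic to $Q$ is isomorphic to some
$Q_{a,b}$. The left and right divisions of $Q_{a,b}$ are given by
$a((x/b)\ld y)$ and $(x/(a\ld y))b$. So for each loop word $w$ there is a word
$w^*$, in two extra variables $a,b$, that gives the value of $w$ in $Q_{a,b}$.
This device is due to Falconer~\cite{Fal}.

\begin{lem}\label{l:closed}
A class of loops that is closed under isotopy generates an $L$-closed variety.
Also, for any set of identities, the loops all of whose loop isotopes satisfy
them form an $L$-closed variety.
\end{lem}

\begin{proof}
Every identity can be written as $w=e$. It holds in all loop isotopes of $Q$ if
and only if $Q$ satisfies $w^*=ab$. This gives the second claim. If a class closed
under isotopy satisfies $w=e$, then it satisfies $w^*=ab$, and so does the variety
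it generates. Hence every loop isotope of a member of that variety satisfies
$w=e$.
\end{proof}

\begin{lem}\label{l:sub}
Up to isotopy, the subsquares of a loop $Q$ are precisely the subloops of its
principal isotopes. A loop is graded if and only if it maps homomorphically onto
$\Z_p$ for some prime~$p$.
\end{lem}

\begin{proof}
If $H$ is a subloop of $Q_{a,b}$, then the rows $H/b$ and columns $a\ld H$ form a
subsquare of $Q$ isotopic to $H$. Conversely, the symbols of a subsquare that meets
row $a$ and column $b$ form such a subloop.

A homomorphism onto $\Z_p$ is a grading with $f=g=h$. Given any grading of a
loop, add constants to the three maps so that $f(e)=g(e)=0$. Then $f=g=h$, and
this map is a non-zero homomorphism to $\Z_p$.
\end{proof}

A non-trivial loop is \emph{strictly simple} if its only subloops are itself and
$\{e\}$. By Lemma~\ref{l:sub}, a non-trivial finite loop is $N_\infty$ if and only
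if all its loop isotopes are strictly simple.

Let $\mathscr{K}$ be a finite set of finite loops, generating a variety $\V$.
Each finitely generated member of $\V$ is a homomorphic image of a subloop of a
finite product of members of $\mathscr{K}$, and so is finite. A variety is
\emph{congruence distributive} if the lattice of normal subloops of each member
is distributive. A loop is \emph{subdirectly irreducible} if it has a smallest
non-trivial normal subloop. We will use the following two classical theorems.

\begin{thm}\label{t:JB}
Let $\V$ be a congruence distributive variety generated by a finite set
$\mathscr{K}$ of finite loops.
\begin{enumerate}[(i)]
\item {\rm(J\'onsson~\cite{Jon})} Every subdirectly irreducible member of $\V$ is
a homomorphic image of a subloop of a member of $\mathscr{K}$.
\item {\rm(Baker~\cite{Baker})} Finitely many identities suffice to define $\V$.
\end{enumerate}
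\end{thm}

\section{Finite loops in Falconer varieties}\label{s:fin}

\subsection{Anti-associativity}

The \emph{degree} of a word $t(x)$ in one variable is its value at $x=1$ in the
group $(\Z,+)$. In any group, a word of degree $d$ evaluates to $x^d$. In the next
lemma, condition $(iii)$ goes back to Evans~\cite{Evans}. Condition $(iv)$ could
also be obtained from commutator theory~\cite{FM}, but we give a direct proof
using the Eckmann--Hilton argument.

\begin{lem}\label{l:anti}
For a variety $\V$ of loops, the following are equivalent.
\begin{enumerate}[(i)]
\item $\V$ is anti-associative.
\item $\V$ does not contain $\Z_p$ for any prime $p$.
\item $\V$ satisfies $t(x)=e$ for some word $t$ of degree $1$.
\item $\V$ is congruence distributive.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be the free loop in $\V$ on one generator $x$. The degrees of the words
that equal $e$ in $F$ form a subgroup $d\Z$ of $\Z$, and the degree modulo $d$
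defines a homomorphism from $F$ onto $\Z/d\Z$. So $(ii)$ forces $d=1$, which gives
$(iii)$. Clearly $(iii)$ implies $(i)$, and $(i)$ implies $(ii)$. Also $(iv)$
implies $(ii)$, because the subgroup lattice of $\Z_p\times\Z_p$ is not
distributive.

It remains to deduce $(iv)$ from $(i)$. Let $G$ be the free loop in $\V$ on $x$
and $y$. Consider the homomorphism $G\to F\times F$ with $x\mapsto(x,e)$ and
$y\mapsto(e,x)$. It is surjective; let $C$ be its kernel. Let $\delta:G\to F$ be
the surjective homomorphism sending both generators to $x$. Then $\delta(C)$ is
normal in $F$. Put $A=F/\delta(C)$, and write $\bar u$ for the image in $A$ of
$u\in F$.

The map $\delta$ induces a homomorphism $\mu:F\times F\to A$ with
$\mu(u,e)=\mu(e,u)=\bar u$. Hence $\mu(u,v)=\bar u\bar v$, and so $A$ satisfies
\[
(uu')(vv')=(uv)(u'v').
\]
Taking $v=e$ shows that $A$ is a group. By $(i)$ it is trivial, so $\delta(c)=x$
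for some $c\in C$. In other words, $\V$ satisfies
\[
c(x,e)=c(e,x)=e\quad\text{and}\quad c(x,x)=x.
\]
The word $m(x,y,z)=c(x/z,y/z)\,z$ then satisfies
$m(x,x,y)=m(x,y,x)=m(y,x,x)=x$. A variety with such a majority term is congruence
distributive (see~\cite[\S II.12]{BS}).
\end{proof}

If $s$ and $t$ have degree $1$ then so does $t(s(x))$, and this word vanishes in
every loop in which $s$ or $t$ vanishes. Together with Lemma~\ref{l:closed}, this
shows that the join of finitely many Falconer varieties is a Falconer variety.

\subsection{Proving the criterion}

\begin{lem}\label{l:key}
If a strictly simple loop $S$ is a homomorphic image of a subloop of
$B_1\times\dots\times B_k$, then it is a homomorphic image of a subloop of some
$B_i$.
\end{lem}

\begin{proof}
By induction we may assume that $k=2$. Let $\phi$ map a subloop $A$ of
$B_1\times B_2$ onto $S$, and let $N$ be the kernel of the projection of $A$ to
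$B_2$. Then $N$ is isomorphic to a subloop of $B_1$, so we are done if
$\phi(N)=S$. Otherwise $\phi(N)$ is trivial, and $\phi$ factors through the
projection to $B_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
By Lemma~\ref{l:closed}, $\I(Q)$ is the smallest $L$-closed variety containing
$Q$. Hence $Q$ lies in a Falconer variety if and only if $\I(Q)$ is
anti-associative. By Lemma~\ref{l:anti}, this fails precisely when
$\Z_p\in\I(Q)$ for some prime $p$.

The variety $\I(Q)$ is generated by the finitely many loops $Q_{a,b}$, and $\Z_p$
is strictly simple. So Lemma~\ref{l:key} shows that $\Z_p\in\I(Q)$ if and only if
a subloop of some $Q_{a,b}$ maps onto $\Z_p$. By Lemma~\ref{l:sub}, this happens
for some $p$ if and only if $Q$ has a graded subsquare.

Suppose that $\I(Q)$ is anti-associative. By Lemma~\ref{l:anti} and
Theorem~\ref{t:JB}$(ii)$, it is defined by finitely many identities $w_i=e$, which
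we write in disjoint sets of variables. Every word has value $e$ when all its
variables equal $e$. So these identities are together equivalent to the single
identity $(\cdots(w_1w_2)w_3\cdots)w_k=e$.
\end{proof}

The criterion can be tested in polynomial time. If a loop maps onto $\Z_p$, then
so does the subloop generated by a preimage of $1$. So for $Q$ of order $n$ it
suffices to examine at most $n^3$ subsquares, and to solve a linear system for
each of them and each prime $p\leq n$.

\subsection{Minimal varieties}

The next lemma is a special case of a standard fact about algebras with
permuting congruences.

\begin{lem}\label{l:prod}
Let $P=S_1\times\dots\times S_k$, where each $S_i$ is strictly simple.
\begin{enumerate}[(i)]
\item Every subloop of $P$ is isomorphic to a product of some of the $S_i$.
\item Every homomorphism $\phi$ from $P$ onto a loop $A$ restricts to an
isomorphism from a product of some of the $S_i$ onto $A$.
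\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be a subloop of $P$, and let $B'$ be its projection to the first $k-1$
factors. The kernel of this projection is trivial or is all of $S_k$. Accordingly
$B\cong B'$ or $B=B'\times S_k$, and $(i)$ follows by induction.

For $(ii)$, choose a minimal set $J$ such that $\phi$ maps $P_J=\prod_{j\in J}S_j$
onto $A$. Suppose that the kernel $M$ of this restriction is non-trivial. Then
$M$ projects onto $S_j$ for some $j\in J$. Given $x\in P_J$, choose $m\in M$ with
$m_j=x_j$. Then $x/m\in P_{J\setminus\{j\}}$ and $\phi(x/m)=\phi(x)$. This
contradicts the minimality of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:atoms}]
Let $Q$ be a non-trivial $N_\infty$ loop, so that all its loop isotopes are
strictly simple. By Lemma~\ref{l:prod}, the finite members of $\I(Q)$ are the
finite products of loop isotopes of $Q$. These are exactly the loops isotopic to
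powers of $Q$, since a principal isotope of a product is a product of principal
isotopes. In particular, the strictly simple finite members are the loop isotopes
of $Q$, so $\I(Q)$ determines the isotopy class of $Q$.

A non-trivial subvariety of $\I(Q)$ contains a non-trivial finite loop, and hence
a strictly simple one. If the subvariety is $L$-closed, it therefore contains
every loop isotope of $Q$. Thus $\I(Q)$ is minimal.

Conversely, let $\V$ be an $L$-closed variety with a non-trivial finite member,
and choose such a member $Q$ of least order. By Lemma~\ref{l:sub}, $Q$ is
$N_\infty$. Also $\I(Q)\subseteq\V$, with equality if $\V$ is minimal.

Finally, $\Z_p\in\I(Q)$ if and only if $\Z_p$ is isotopic to $Q$. A cyclic
$N_\infty$ square of order at least $2$ has prime order, so the last claim follows
from Lemma~\ref{l:anti}.
\end{proof}

To deduce Corollary~\ref{c:spec} we need non-cyclic $N_\infty$ squares of prime
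order. The following squares are known (see~\cite{Wan}). We include the
verification because it is short.

\begin{lem}\label{l:prime}
For every prime $p\geq7$ there is a non-cyclic $N_\infty$ square of order $p$.
\end{lem}

\begin{proof}
For $i\in\Z_p$, let $F_i$ be the involution of $\Z_p\cup\{\infty\}$ that swaps $i$
with $\infty$ and otherwise sends $x$ to $2i-x$. Any two of the corresponding
matchings form a Hamiltonian cycle~\cite{Kot}. Delete the point $0$, and let
$\sigma_i$ be the involution of the remaining $p$ points that fixes $F_i(0)$ and
otherwise agrees with $F_i$. For $i\neq j$, the transpositions of $\sigma_i$ and
$\sigma_j$ form a Hamiltonian path, so $\sigma_i\sigma_j$ is a $p$-cycle. Hence the
$\sigma_i$ are the rows of a row-Hamiltonian Latin square.

The rows of a square isotopic to a group are closed under the operation
$(\alpha,\beta,\gamma)\mapsto\alpha\beta^{-1}\gamma$. Consider
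$\theta=\sigma_1\sigma_0\sigma_1$. As $p\geq7$, we have
$\theta(-1)=5=\sigma_2(-1)$, so $\theta$ can be a row only if it equals
$\sigma_2$. However, $\theta(\infty)=3$ and $\sigma_2(\infty)=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:spec}]
We have seen that a smallest non-trivial member of an $L$-closed variety is
$N_\infty$ if it is finite. So by Theorem~\ref{t:atoms}, the required variety
exists if and only if there is a non-cyclic $N_\infty$ square of order $n$. For
composite $n\geq8$, Theorem~\ref{t:hilton} supplies an $N_\infty$ square, which
cannot be cyclic. For prime $n\geq7$ we use Lemma~\ref{l:prime}. There is no
$N_\infty$ square of order $4$ or $6$. All squares of order at most $3$ are
cyclic, and every non-cyclic square of order $5$ has a subsquare of order $2$
(see~\cite{KD}).
\end{proof}

\subsection{Continuum many Falconer varieties}

Fix a non-cyclic $N_\infty$ loop $Q$ of order $7$. By~\cite[Theorem 1.1]{AW1},
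some Latin square of order $11$ has exactly four row-Hamiltonian conjugates. Take
one conjugate that is row-Hamiltonian and one that is not. They are $N_\infty$,
they are not isotopic to each other, and neither is cyclic. Replace them by
isotopic loops $Q_0=(S,*_0)$ and $Q_1=(S,*_1)$ on the same set and with the same
identity element.

Let $T$ be the set of triples of $Q$, so that the triples of $Q^k$ form the set
$T^k$. Fix distinct $c_0,c_1\in T$. For $k\geq5$, let $Z_k\subseteq T^k$ consist of
the strings over $\{c_0,c_1\}$ in which one of the two letters occurs exactly
once. Such sets are familiar from the study of minors of Boolean
functions~\cite{Pip}. Define a loop $E_k$ on $Q^k\times S$ by
\[
(x,u)(y,v)=\begin{cases}
(xy,\,u*_1v)&\text{if the triple }(x,y,xy)\text{ lies in }Z_k,\\
(xy,\,u*_0v)&\text{otherwise.}
\end{cases}
\]

If $N$ is a normal subloop of a loop $A$, then each triple of $A/N$ determines a
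subsquare of $A$, which we call an \emph{$N$-block}. We will use the following
observation twice.
\begin{quote}
$(\dagger)$\quad If $\phi$ is a surjective homomorphism from $A$ whose kernel meets
$N$ trivially, then $\phi$ maps each $N$-block isotopically onto a
$\phi(N)$-block.
\end{quote}
This holds because $\phi$ maps each coset of $N$ bijectively onto a coset of
$\phi(N)$.

Let $E$ be a principal isotope of $E_k$. The first projection is a homomorphism
from $E$ onto a principal isotope $\bar E$ of $Q^k$. Let $N$ be its kernel. The
principal isotopy identifies the triples of $\bar E$ with $T^k$, one coordinate at
a time. Under this identification an $N$-block is isotopic to $Q_1$ if it lies
over $Z_k$, and to $Q_0$ otherwise. In particular, $N$ is strictly simple and has
order $11$. When $E=E_k$, we write $N_k$ for $N$.

\begin{lem}\label{l:si}
Every non-trivial normal subloop of $E_j$ contains $N_j$.
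\end{lem}

\begin{proof}
Otherwise, some non-trivial normal subloop $M$ meets $N_j$ trivially. Its image
in $Q^j$ is a non-trivial normal subloop. By Lemma~\ref{l:anti}, the normal
subloops of $Q^j$ form a distributive lattice, so each is a product of coordinate
factors. Say the image of $M$ contains factor $i$.

Apply $(\dagger)$ to $E_j\to E_j/M$. The $N_j$-blocks over two strings that differ
only in coordinate $i$ have the same image, and so are isotopic. Thus membership
of $Z_j$ does not depend on coordinate $i$, which is false.
\end{proof}

\begin{lem}\label{l:chain}
Let $j,k\geq5$. If $E_j$ is a homomorphic image of a subloop of a principal
isotope $E$ of $E_k$, then $j=k$.
\end{lem}

\begin{proof}
Let $\phi$ map a subloop $A$ of $E$ onto $E_j$. The order of $A/(A\cap N)$ is a
power of $7$ by Lemma~\ref{l:prod}, whereas $11$ divides $|E_j|$. So
$\phi(A\cap N)$ is non-trivial. Since $N$ is strictly simple, it follows that
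$N\subseteq A$ and that $\phi$ is injective on $N$. Lemma~\ref{l:si} now gives
$\phi(N)=N_j$.

Hence $\phi$ induces a homomorphism from the subloop $A/N$ of $\bar E$ onto $Q^j$.
By Lemma~\ref{l:prod}, it has a right inverse $\psi:Q^j\to\bar E$, which is an
injective homomorphism. Let $\Psi:T^j\to T^k$ be the map that $\psi$ induces on
triples. By $(\dagger)$, we have $\Psi(Z_j)\subseteq Z_k$.

Each of the $k$ coordinates of $\psi$ is a homomorphism from $Q^j$ to a loop of
order $7$, and its kernel is a product of coordinate factors. So it is constant,
or is an injective function of a single coordinate. Let $w_i$ be the number of
coordinates of $\psi$ that depend on coordinate $i$, and let $W=\sum_iw_i$. Each
$w_i$ is positive because $\psi$ is injective. The Hamming distance between
$\Psi(u)$ and $\Psi(v)$ is the sum of the $w_i$ over those $i$ with $u_i\neq v_i$.

The distances between distinct strings of $Z_k$ are $2$, $k-2$ and $k$. Fix
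$i\neq i'$. Some two strings of $Z_j$ differ everywhere, and some two differ
everywhere except at $i$ and $i'$. So $W$ and $W-w_i-w_{i'}$ are both distances in
$Z_k$. They are distinct and at least $j-2\geq3$. Therefore $W=k$ and
$w_i+w_{i'}=2$. Every $w_i$ thus equals $1$, and $j=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cont}]
There are only countably many identities, so there are at most $2^{\aleph_0}$
varieties. For a non-empty set $I\subseteq\{5,6,\dots\}$, let $\V_I$ be generated
by the loop isotopes of the $E_k$ with $k\in I$. It is $L$-closed by
Lemma~\ref{l:closed}.

Choose a word $t$ of degree $1$ that vanishes in $\I(Q)$, $\I(Q_0)$ and
$\I(Q_1)$. In each principal isotope $E$ of each $E_k$ we have $t(x)\in N$, and
hence $t(t(x))=e$. So $\V_I$ is a Falconer variety, and it is congruence
distributive by Lemma~\ref{l:anti}.

It now suffices to show that $E_j\in\V_I$ implies $j\in I$. Let $r=|E_j|$. An
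$r$-generated subloop of any of the loops $E$ has order at most $11$ times that of
the free loop of rank $r$ in $\I(Q)$, which is finite. So there are finitely many
such subloops, up to isomorphism. Those arising from $k\in I$ generate a subvariety
of $\V_I$ that contains every $r$-generated member of $\V_I$, including $E_j$. By
Lemma~\ref{l:si}, $E_j$ is subdirectly irreducible. Theorem~\ref{t:JB}$(i)$ and
Lemma~\ref{l:chain} now give $j\in I$.
\end{proof}

\section{Falconer varieties without finite members}\label{s:inf}

In any loop, the map $\lambda:x\mapsto x\ld e$ is a permutation that fixes $e$. We
will derive Theorem~\ref{t:antifin} from the following result.

\begin{thm}\label{t:free}
Let $k_1,k_2,k_3,k_4\geq14$ be integers. There is a countably infinite Latin
square in which all row cycles have length $k_1$, all column cycles have length
$k_2$ and all symbol cycles have length $k_3$, and such that in each of its loop
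isotopes every element other than $e$ lies in a $k_4$-cycle of~$\lambda$.
\end{thm}

The construction alternates free completion, as used for nets by
Bates~\cite{Bates}, with a step that closes paths into cycles.

\subsection{Frames}

Rows, columns and symbols will be called \emph{lines}, of three \emph{types}. A
\emph{partial Latin square} $P$ consists of a set of lines and a set of triples.
Each triple contains one line of each type, and two triples share at most one
line. A \emph{frame} of $P$ is either a pair of lines of the same type or a triple
of $P$. Note that \emph{two distinct lines lie in at most one frame}.

For a frame $\Phi$ we define a graph $G_P(\Phi)$ as follows. Each triple other
than $\Phi$ that contains a line $\ell\in\Phi$ gives an edge, which has
\emph{label} $\ell$ and joins the other two lines of the triple. We identify the
edge with the triple. The vertices are the endpoints of these edges, and none of
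them belongs to $\Phi$.

This graph is simple. A vertex meets at most one edge with each of the two labels
whose type differs from its own, and meets no other edges. So the components are
paths and cycles. Along a component, the labels run through $\Phi$ periodically,
and the types of the vertices have the same period $|\Phi|$.

Suppose that $P$ is a Latin square. If $\Phi$ is a pair of rows, then a cycle with
$2k$ edges is a row cycle of length $k$, and similarly for columns and symbols. If
$\Phi$ is the triple $(e,e,e)$ of a loop, then three consecutive edges lead from
row $x$ to column $\lambda(x)$, to symbol $\lambda(x)$, and to row $\lambda(x)$. So
a cycle with $3k$ edges is a $k$-cycle of $\lambda$.

Accordingly, let $n(\Phi)$ be $2k_1$, $2k_2$, $2k_3$ or $3k_4$ when $\Phi$ is a pair
of rows, a pair of columns, a pair of symbols or a triple, respectively. Then
$n(\Phi)\geq28$. Call a finite partial Latin square $P$ \emph{good} if, for every
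frame $\Phi$, each component of $G_P(\Phi)$ is a cycle with $n(\Phi)$ edges or a
path with at most $11$ edges.

\subsection{Closing the paths}

\begin{lem}\label{l:step}
Every good partial Latin square $P$ extends to a good partial Latin square $P'$
such that
\begin{enumerate}[(i)]
\item any two lines of $P$ of different types lie in a triple of $P'$, and
\item for each frame $\Phi$ of $P$, every edge of $G_P(\Phi)$ lies on a cycle of
$G_{P'}(\Phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{free step} takes every pair of lines of different types that lies in no
triple, and completes it to a triple with a new line, using a different new line
for each pair. Apply two free steps to $P$. This ensures $(i)$. The lines of $P$
have \emph{level} $0$, and those added in the two steps have levels $1$ and $2$.
The level of a triple is the greatest level of its lines. For $j\in\{1,2\}$, a
line of level $j$ lies in exactly one triple of level at most $j$.

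Let $\Phi$ be a frame of $P$, and consider a component of $G_P(\Phi)$ that is a
path. At each end $x_0$, the free steps extend it by exactly two edges,
\[
\{\ell_1,x_0,x_1\}\quad\text{and}\quad\{\ell_2,x_1,x_2\},
\]
where $\ell_1,\ell_2\in\Phi$ and $x_j$ has level $j$. The extended path has at most
$15$ edges. Close it to a cycle with $n(\Phi)$ edges by joining its ends with a
path whose internal vertices are new lines, of level $3$. The labels and types can
be continued periodically because $|\Phi|$ divides $n(\Phi)$. We call the added
triples a \emph{closing}; there are at least $13$ of them. Let $P'$ be the result
of closing all such paths, for all frames of $P$.

We first check that $P'$ is a partial Latin square. A line of level $3$ lies in
exactly two triples, and they share no other line. Any other pair of lines in a
closing triple has the form $\{\ell_3,x_2\}$, where $\ell_3\in\Phi\setminus\{\ell_2\}$.
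This pair was in no triple before the closings were added. The line $x_2$
determines $\ell_2$, as the line of level $0$ in its triple of level $2$. The lines
$\ell_2$ and $\ell_3$ then determine $\Phi$. So no pair is used by two closings.

Similarly, $x_2$ determines $x_1$ and hence leaves only two choices for $\ell_1$.
As $\ell_1$ and $\ell_2$ determine $\Phi$, the line $x_2$ lies in at most two closing
triples. Thus \emph{every line of level at least $2$ lies in at most three triples
of $P'$}.

Property $(ii)$ holds by construction, so it remains to show that $P'$ is good.
Let $\Phi$ be a frame of $P'$. Let $K$ be a component of $G_{P'}(\Phi)$ that is
neither a cycle arising from a frame of $P$ within $P$, nor one of the cycles just
closed. We must show that $K$ is a path with at most $11$ edges.

\smallskip
Case 1: $\Phi$ contains a line of level at least $2$. This line labels at most
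three edges. Any $12$ consecutive edges use each label at least four times, so $K$
has at most $11$ edges.

\smallskip
Case 2: All lines of $\Phi$ have level at most $1$. Consider an edge of $K$ of
level $3$. Its label is its line of level $0$, and it has an endpoint $y$ of level
$3$. If $K$ had a second edge at $y$, then $\Phi$ would contain two labels of the
closing through $y$. It would then be the frame of that closing, and $K$ would be
the closed cycle. So $y$ has degree $1$ in $K$.

An edge of level $2$ has an endpoint of level $2$, and any other edge at that
endpoint has level $3$. Hence, if $K$ is a path, every edge of level at least $2$
is among its first two or last two edges.

Suppose that $K$ is a path. If $\Phi$ contains a line of level $1$, then this line
labels at most one edge of level at most $1$. So $K$ has at most $2+5+2=9$ edges.
Otherwise $\Phi$ is a frame of $P$, and $K$ has no edge of level $0$, by $(ii)$ and
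the choice of $K$. Each edge of level $1$ has an endpoint of level $1$, and any
other edge at that endpoint has level at least $2$. So every edge is among the
first three or last three, and $K$ has at most $6$ edges.

\smallskip
Finally, suppose in either case that $K$ is a cycle. Let $\mathscr{T}$ be the set
of its edges, together with $\Phi$ if $\Phi$ is a triple. Every line that occurs in
$\mathscr{T}$ lies in at least two members of $\mathscr{T}$. This is clear for
vertices. It holds for labels because either $\Phi\in\mathscr{T}$, or $|\Phi|=2$ and
$K$ has at least four edges.

It follows that if $\mathscr{T}$ contains one triple of a closing, then it contains
all of that closing. In Case 1 this is impossible because $|\mathscr{T}|\leq12$. In
Case 2 we have already shown that a cycle has no edge of level $3$. So the greatest
level $j$ of a member of $\mathscr{T}$ is at most $2$. If $j>0$, then a line of level
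$j$ lies in just one member of $\mathscr{T}$, which is a contradiction. If $j=0$,
then $\Phi$ is a frame of $P$ and $K$ is a cycle of $G_P(\Phi)$, contrary to the
choice of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
Start with a single triple, which is good. Repeatedly add a new row that lies in
no triple, and then apply Lemma~\ref{l:step}. Adding the row preserves goodness,
because the new frames give only components with one edge.

By Lemma~\ref{l:step}$(i)$, the union of this chain is a countably infinite Latin
square. Every frame $\Phi$ and every edge of its graph appears at some stage. By
Lemma~\ref{l:step}$(ii)$, that edge lies on a cycle with $n(\Phi)$ edges from the
next stage onwards. In any loop isotope, $(e,e,e)$ corresponds to a triple of the
square, so all four conclusions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:antifin}]
Write $L_x(y)=xy$. Let $\mathscr{U}_p$ consist of the loops all of whose loop
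isotopes satisfy
\[
L_x^{\,p}(y)=y\quad\text{and}\quad\lambda^p(x)=x.
\]
It is an $L$-closed variety by Lemma~\ref{l:closed}. For $x\neq e$, the cycles of
$L_x$ are the row cycles between rows $e$ and $x$. So Theorem~\ref{t:free}, with
every $k_i=p$, shows that $\mathscr{U}_p$ is non-trivial.

Suppose that $\mathscr{U}_p$ has a member of finite order $n>1$. For $x\neq e$ the
permutation $L_x$ has no fixed points and has order $p$, so $p$ divides $n$. On the
other hand, if $\lambda(x)=x$ then $L_x^2(e)=e$. Since $L_x^{\,p}(e)=e$ and $p$ is
odd, this forces $x=e$. So $\lambda$ has exactly one fixed point, and its other
cycles have length $p$. This gives $n\equiv1\bmod p$, a contradiction.

In particular, $\mathscr{U}_p$ contains no group of prime order, so it is a Falconer
variety by Lemma~\ref{l:anti}. If $p$ and $q$ are distinct primes, then in any member
of $\mathscr{U}_p\cap\mathscr{U}_q$ every $L_x$ is the identity, so that member is
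trivial.
\end{proof}

\section{Conclusion and further research}\label{s:c}

We have characterised the finite loops that lie in Falconer varieties, classified
the minimal Falconer varieties that have a non-trivial finite member, and found all
possible orders of a smallest non-trivial member. By compactness and Zorn's lemma,
each $\mathscr{U}_p$ contains a minimal $L$-closed variety. So infinitely many minimal
Falconer varieties lie outside the classification in Theorem~\ref{t:atoms}. We do
not know whether there are uncountably many.

Allsop and Wanless~\cite{AW1} asked whether, for coprime $a$ and $b$, a Latin square
can have all row cycles of length $a$ and all column cycles of length $b$.
Theorem~\ref{t:free} gives infinite examples whenever $a,b\geq14$. The finite
problem, which is the one they had in mind, is not settled here. The property passes
to subsquares of order at least $2$, so a smallest finite example would be an
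$N_\infty$ square of order divisible by $ab$.

Our results separate Falconer's problem from the existence of perfect
$1$-factorisations, and they give no new orders for which row-Hamiltonian squares
exist. That question remains open, as does Kotzig's perfect $1$-factorisation
conjecture; see~\cite{CS} for a recent asymptotic version of the latter.

\end{document}
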